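\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=33mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\K}{\mathcal K}

\title{\bf\Large A Short Proof of a Theorem of\\ Havet, Reed, Stein and Wood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Havet, Reed, Stein and Wood proved that, for some $\gamma>0$, a graph contains all trees with $m$ edges provided it has one vertex of degree at least $m$ and no vertex of degree less than $(1-\gamma)m$. We give a short self-contained proof, with $\gamma=1/1000$. An exchange argument embeds the tree unless almost all of its vertices are leaves. For the remaining trees we use Hall's theorem and one probabilistic estimate.
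\end{abstract}

\section{Introduction}

How large must the degrees of a graph be for it to contain all trees with $m$ edges? Minimum degree $m$ is enough, since the tree can then be embedded greedily, one vertex at a time. Erd\H os and S\'os~\cite{Erd64} conjectured that average degree greater than $m-1$ is enough as well. A proof of this was found in 2026 by GPT-6 Astra; see~\cite{RiSc26,Woo26}.

Havet, Reed, Stein and Wood~\cite{HRSW20} asked how far the minimum degree may drop if just one vertex has degree $m$, and suggested the following answer.

\begin{conjecture}[\cite{HRSW20}]\label{conj}
Every tree with $m$ edges is a subgraph of every graph $G$ with $\Delta(G)\ge m$ and $\delta(G)\ge\lfloor 2m/3\rfloor$.
\end{conjecture}

For large $m$, the conjecture is known when $G$ has $m+1$ vertices~\cite{RS23a,RS23b} and when the tree has bounded degree~\cite{PVW25}. An earlier approximate result appears in~\cite{BPS19}.

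Two weakenings are proved in~\cite{HRSW20}. The first asks for a much larger maximum degree. It has a short proof there and was strengthened in~\cite{HR23}, and we do not return to it. The second, \cite[Theorem~1.3]{HRSW20}, occupies most of that paper and has recently been applied in~\cite{RS26,ZP26}. It replaces $\lfloor 2m/3\rfloor$ by $(1-\gamma)m$ for some absolute constant $\gamma>0$. We reprove it in the following explicit form.

\begin{theorem}\label{main}
Every tree with $m$ edges is a subgraph of every graph $G$ with $\Delta(G)\ge m$ and $\delta(G)\ge(1-\frac1{1000})m$.
\end{theorem}

We have not optimised the constant; the original argument takes $\gamma<200^{-30}$. That argument is organised around the host graph. It treats locally sparse graphs separately, analyses a densest small subgraph, proves six lemmas on filling almost complete and almost complete bipartite graphs, and finally decomposes $G$ into dense pieces. We know of no other proof.

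After two remarks on trees in Section~\ref{sec:trees}, we prove Theorem~\ref{main} in Section~\ref{sec:proof}. Here is an outline. Let $v$ be a vertex of degree at least $m$, and let $k=\lfloor m/1000\rfloor$.

The main new step deals with all trees having at least $5k$ non-leaves, and needs no information on the structure of $G$. We map a suitable vertex to $v$ and embed as much of the tree as possible. An unused vertex with few unused neighbours could take the place of a used one, and this would let the embedding grow. So the unused vertices span a graph of large minimum degree. But then a whole branch of the tree can be moved there, and again the embedding grows.

Any other tree consists of a tiny core with leaves attached. We embed only the core, and this can be done greedily in every situation we meet. If the leaves can never be added, Hall's theorem yields an obstruction for each embedding of the core. One such obstruction leads to a single dense pair of sets, which turns out to be attached to $v$. We then place on $v$ first a vertex with many leaves and then a central vertex of the tree. The two resulting inequalities contradict each other.

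Several ingredients come from~\cite{HRSW20}: the two kinds of vertex to place on $v$, the use of Hall's theorem to find an almost complete or almost complete bipartite subgraph, the enlargement of this subgraph, and the idea of sending branches through the neighbours of $v$ outside it (see Lemmas~4.5, 4.9 and~4.10 and Section~4.5 there). A similar dense subgraph is extracted in~\cite{RS26}. Exchanging the images of vertices is a classical device, used for example by Sauer and Spencer~\cite{SS78}. The only results we assume are Hall's theorem and Markov's inequality.

\section{Splitting Trees}\label{sec:trees}

We need two standard ways of cutting a tree at a vertex.

\begin{observation}\label{split}
Let $T$ be a tree.
\begin{enumerate}[(a)]
\item If $T$ has at least $k\ge1$ edges, then for some vertex $z$ there is a family of components of $T-z$ that have at most $k$ vertices each and at least $k$ vertices in total.
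\item If the vertices of $T$ have non-negative weights with sum $w>0$, then for some vertex $z$ each component of $T-z$ has weight at most $w/2$.
\end{enumerate}
\end{observation}

\begin{proof}
Root $T$ anywhere. For (a), let $z$ be a deepest vertex with at least $k$ proper descendants, and take the subtrees rooted at its children. For (b), let $z$ be a deepest vertex whose subtree has weight at least $w/2$.
\end{proof}

\section{The Proof of Theorem~\ref{main}}\label{sec:proof}

Let $T$ be a tree with $m$ edges, let $G$ be as in the theorem, and let $v\in V(G)$ have degree at least $m$. Set $k:=\lfloor m/1000\rfloor$. Since degrees are integers, $\delta(G)\ge m-k$. We may assume $k\ge1$, as otherwise $T$ embeds greedily.

Subsection~\ref{sec:few} reduces the theorem to trees with a small core. Subsection~\ref{sec:hall} describes what can prevent us from adding the leaves to an embedded core. We find the dense pair in Subsection~\ref{sec:pair}, and reach a contradiction in Subsection~\ref{sec:end}.

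An \emph{embedding} is an injective map into $V(G)$ that takes edges to edges. We identify subtrees with their vertex sets. For $Z\subseteq V(G)$, we write $N(Z)$ for the union of the neighbourhoods of the vertices of $Z$. A vertex \emph{misses} the vertices it is not adjacent to, including itself.

\subsection{Trees With Many Non-Leaves}\label{sec:few}

The following lemma holds for every integer $k\ge1$ with $\delta(G)\ge m-k$.

\begin{lemma}\label{exchange}
If $T$ has at least $5k$ non-leaves, then $G$ contains $T$.
\end{lemma}

\begin{proof}
Take a vertex $z$ and a family $\mathcal F$ of components of $T-z$ as in Observation~\ref{split}(a), and root $T$ at $z$. Let $T'$ be a largest subtree containing $z$ that has an embedding $f$ with $f(z)=v$, and let $U:=f(T')$.

Suppose $T'\ne T$. Then $|U|\le m$, and some $p\in T'$ has a child $q\notin T'$. By maximality, $N(f(p))\subseteq U$. Call a vertex of $T'$ \emph{useful} if its image is adjacent to $f(p)$. There are at least $m-k$ useful vertices, so
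\begin{equation}\label{useful}
\text{at most $k+1$ vertices of $T$ are not useful, among them $p$ and $q$.}
\end{equation}

We claim that every vertex outside $U$ has at least $k-1$ neighbours outside $U$. Suppose this fails for $y\notin U$. Then $y$ has at least $m-2k+2$ neighbours in $U$, so the set $J$ of vertices of $T'$ whose images $y$ misses has size at most $2k-2$. Select one child of each non-leaf of $T$. Of the at least $5k$ selected vertices, at most $k+1$ are not useful, at most $|J|$ have their parent in $J$, and at most $|J|$ have a child in $J$. Hence some selected vertex $u$ is useful and has no neighbour in $J$. Note that $u\ne z,p$. Moving $u$ to $y$ and mapping $q$ to $f(u)$ contradicts the maximality of $T'$. This proves the claim.

As $v\in U$ and $|U|\le m$, the vertex $v$ has a neighbour outside $U$. By the claim, any one $K\in\mathcal F$ can be embedded greedily in $G-U$ with its root on this neighbour. Together with the restriction of $f$ to $T'\setminus K$, this gives an embedding of $T'\cup K$ that maps $z$ to $v$ and does not use $f(T'\cap K)$.

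By maximality, then, $q$ lies in no member of $\mathcal F$, and so neither does its parent $p$. The members of $\mathcal F$ have at least $k$ vertices in total, so by~\eqref{useful} some $K\in\mathcal F$ contains a useful vertex $u$. Move $K$ into $G-U$ as above, and map $q$ to $f(u)$. Again this contradicts the maximality of $T'$.
\end{proof}

\subsection{Adding the Leaves}\label{sec:hall}

From now on, suppose for a contradiction that $G$ does not contain $T$. The \emph{core} $C$ is the subtree of $T$ formed by its non-leaves. By Lemma~\ref{exchange},
\[
|C|<5k\le 0.005m.
\]
A \emph{core embedding} is an embedding of $C$. We can find one greedily, even with the image of one vertex prescribed. The \emph{weight} $\ell(p)$ of $p\in C$ is the number of leaves of $T$ adjacent to $p$, and $\ell(S):=\sum_{p\in S}\ell(p)$ for $S\subseteq C$. Thus $\ell(C)=m+1-|C|$.

\begin{lemma}\label{hall}
For every core embedding $f$ there is a set $S_f\subseteq C$ such that $W_f:=f(C)\cup N(f(S_f))$ satisfies
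\begin{equation}\label{count}
|W_f|+\ell(C\setminus S_f)\le m.
\end{equation}
Moreover,
\begin{enumerate}[(a)]
\item $S_f$ meets every subset of $C$ of weight at least $k$,
\item $|N(x)\setminus N(x')|\le k$ for all $x,x'\in f(S_f)$, and
\item $v\notin f(S_f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ does not extend to $T$, Hall's theorem gives a non-empty set $S_f\subseteq C$ with $|N(f(S_f))\setminus f(C)|<\ell(S_f)$. So $|W_f|\le |C|+\ell(S_f)-1$, which is~\eqref{count}.

The set $W_f$ contains every vertex of $f(S_f)$ together with its neighbourhood. Hence $|W_f|\ge m-k+1$, and~\eqref{count} gives $\ell(C\setminus S_f)<k$, proving (a). Parts (b) and (c) follow from $|W_f|\le m$.
\end{proof}

We fix one such $S_f$ for each $f$. Every vertex of $C$ has weight less than $k$, since otherwise mapping it to $v$ would contradict (a) and (c). Let $P$ be a heavier colour class of the tree $C$, so that $\ell(P)\ge0.49m$. Let $p^*$ be a heaviest vertex of $P$, and set $h:=\ell(p^*)$. Then $1\le h<k$.

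The next lemma shows that random choices force $W_f$ to be large.

\begin{lemma}\label{random}
Let $Z,Y\subseteq V(G)$ satisfy $|Z|\le m$ and $|Y|\le2m$, and suppose each vertex of $Y$ has at least $m/2$ neighbours in $Z$. Let $P'\subseteq P$ have weight at least $m/5$. Suppose a core embedding $f$ is built vertex by vertex in a fixed order, and the image of each vertex of $P'$ is chosen uniformly at random from a subset of $Z$ of size at least $0.7m$, which may depend on earlier choices. Then some outcome $f$ satisfies $|Y\setminus W_f|\le h/2$.
\end{lemma}

\begin{proof}
Fix $y\in Y$, and let $\sigma$ be the total weight of the vertices $p\in P'$ with $f(p)\in N(y)$. If $\sigma\ge k$, then $y\in W_f$ by Lemma~\ref{hall}(a).

As $y$ misses at most $m/2$ vertices of $Z$, each $p\in P'$ is mapped into $N(y)$ with probability at least $2/7>1/4$, whatever the earlier choices. Since $e^{-t}\le1-t/2$ for $t\in[0,1]$, conditioning step by step gives
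\[
\mathbf E\big[e^{-\sigma/h}\big]\le\prod_{p\in P'}\Big(1-\frac{\ell(p)}{8h}\Big)\le e^{-m/(40h)}.
\]
By Markov's inequality, $\mathbf{Pr}(\sigma<k)\le e^{k/h-m/(40h)}\le e^{-m/(50h)}$. With $t:=m/h\ge1000$, the expected size of $Y\setminus W_f$ is therefore at most $2h\,te^{-t/50}\le h/2$.
\end{proof}

\subsection{Finding a Dense Pair}\label{sec:pair}

By Observation~\ref{split}(b), there is a vertex $z\in C$ such that $\ell(P\cap K)\le\ell(P)/2$ for every component $K$ of $C-z$. Choose a minimal family $\K$ of these components whose union $D$ satisfies $\ell(P\cap D)\ge k$. This is possible since $\ell(P)-\ell(z)\ge k$. By minimality,
\begin{equation}\label{family}
\text{$\ell(P\cap K)\ge1$ for all $K\in\K$, and so $|\K|\le|P|$.}
\end{equation}
Also by minimality, either $|\K|=1$ or $\ell(P\cap D)<2k$. In both cases $\ell(P\cap D)\le\ell(P)/2$, so the set $R:=P\setminus(D\cup\{z\})$ has weight at least $0.24m$.

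Fix a core embedding $f_0$ with $f_0(z)=v$, write $W:=W_{f_0}$, and let
\[
X:=\{x\in V(G):|N(x)\setminus W|\le k\}.
\]
Each $x\in X$ has at least $m-2k$ neighbours in $W$, and so misses at most $2k$ vertices of $W$.

\begin{lemma}\label{trap}
Every core embedding $f$ that agrees with $f_0$ on $C\setminus D$ maps some vertex of $P\cap D$ into $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{hall}(a) for $f_0$, we have $\ell(R\cap S_{f_0})\ge0.24m-k\ge k$. So $S_f$ contains vertices $p'\in R\cap S_{f_0}$ and $p\in P\cap D$. Now $N(f(p'))=N(f_0(p'))\subseteq W$, and hence $f(p)\in X$ by Lemma~\ref{hall}(b).
\end{proof}

\begin{lemma}\label{pair}
There are non-empty sets $A_0\subseteq V(G)$ and $B_0\subseteq W$, each of size at most $m$ and either equal or disjoint, such that every vertex of either set has at least $0.9m$ neighbours in the other.
\end{lemma}

\begin{proof}
If $|X|\le m-6k$, then every vertex has more than $|C|$ neighbours outside $X$. We could then re-embed $D$ greedily outside $X$, contrary to Lemma~\ref{trap}. So we can choose $A_1\subseteq X$ of size $m-6k$.

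Let $B_1$ consist of the vertices of $W$ that miss at most $m/25$ vertices of $A_1$. There are at most $2km$ non-adjacent pairs in $A_1\times W$, so $|W\setminus B_1|\le50k$. Thus each vertex of $A_1$ has at most $51k$ neighbours outside $B_1$, and so at least $0.9m$ in $B_1$. Each vertex of $B_1$ has at least $m-6k-m/25\ge0.954m$ neighbours in $A_1$.

If $A_1\cap B_1=\emptyset$, take $A_0:=A_1$ and $B_0:=B_1$. Otherwise take $A_0:=B_0:=A_1\cap B_1$, each of whose vertices has at least $0.954m-51k\ge0.9m$ neighbours in this set.
\end{proof}

We enlarge the pair by setting
\[
A:=\{x:|N(x)\cap B_0|\ge m/2\}\quad\text{and}\quad B:=\{y:|N(y)\cap A_0|\ge m/2\}.
\]
Then $A_0\subseteq A$ and $B_0\subseteq B$. Also $X\subseteq A$, since $|B_0|\ge0.9m$ and a vertex of $X$ misses at most $2k$ vertices of $B_0\subseteq W$.

Suppose a vertex $s\in C$ has been mapped to a vertex with at least $0.8m$ neighbours in $B_0$, and root $C$ at $s$. To embed a component of $C-s$ \emph{inside} means the following. Working away from $s$, we map each vertex to a uniformly random unused neighbour of the image of its parent. This neighbour is taken from $B_0$ if the distance to $s$ is odd, and from $A_0$ if it is even. There are always at least $0.8m-|C|>0.7m$ candidates. We shall always apply Lemma~\ref{random} with $Z=A_0$ and $Y\subseteq B$.

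\begin{lemma}\label{outside}
Both $A\setminus A_0$ and $B\setminus B_0$ have at most $0.11m$ vertices. Every vertex outside $A$ has at least $|C|$ neighbours outside $B$, and vice versa.
\end{lemma}

\begin{proof}
Suppose $B$ has a subset $Y$ of size $m+k$. Map $p^*$ into $A_0$, and embed all components of $C-p^*$ inside. By Lemma~\ref{random} with $P'=P\setminus\{p^*\}$, some outcome has $|W_f|\ge m+k-h/2>m$, contrary to~\eqref{count}. Hence $|B\setminus B_0|<m+k-0.9m\le0.11m$.

A vertex outside $A$ therefore has fewer than $0.5m+0.11m$ neighbours in $B$, and so at least $|C|$ outside $B$. The other assertions follow by exchanging the roles of $A_0$ and $B_0$.
\end{proof}

\begin{lemma}\label{attached}
The vertex $v$ has fewer than $|C|$ neighbours outside $A$, or fewer than $|C|$ neighbours outside $B$.
\end{lemma}

\begin{proof}
Suppose not, and keep $f_0$ on $C\setminus D$. Starting from $f_0(z)=v$ and using Lemma~\ref{outside}, we can greedily re-embed $D$ with $D\cap P$ outside $A$ and $D\setminus P$ outside $B$. As $X\subseteq A$, this contradicts Lemma~\ref{trap}.
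\end{proof}

\subsection{Two Choices for the Vertex of Large Degree}\label{sec:end}

We have no further use for $f_0$, $W$ or $X$, and the remaining properties of $A_0$ and $B_0$ are symmetric. So by Lemma~\ref{attached} we may assume that $v$ has fewer than $|C|$ neighbours outside $B$. By Lemma~\ref{outside}, it then has at least $m-|C|-0.11m>0.8m$ neighbours in $B_0$, so we can embed inside starting from $v$. Fix a set $M$ of $m$ neighbours of $v$, and let
\[
Y:=M\cap B\quad\text{and}\quad a:=|M\setminus B|=m-|Y|.
\]

\paragraph{Mapping $p^*$ to $v$.}
Embed all components of $C-p^*$ inside. If $A_0$ and $B_0$ are disjoint, choose the images of $P\setminus\{p^*\}$ from $A_0\setminus B$ instead of $A_0$. In that case $A_0\cap B\subseteq B\setminus B_0$, so there are still at least $0.9m-0.11m-|C|>0.7m$ candidates each time.

Lemma~\ref{random}, with $P'=P\setminus\{p^*\}$, gives an outcome $f$ with $|Y\setminus W_f|\le h/2$. By Lemma~\ref{hall}(c), $p^*\notin S_f$. Hence~\eqref{count} yields
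\[
m\ge(m-a-h/2)+|f(C)\setminus Y|+h,
\]
that is, $a\ge h/2+|f(C)\setminus Y|$. The set $f(C)\setminus Y$ contains $v$, and it contains all of $f(P)$ if $A_0$ and $B_0$ are disjoint. Using~\eqref{family}, we conclude that
\begin{equation}\label{first}
a>h/2,\quad\text{and}\quad a\ge|\K|\text{ unless }A_0=B_0.
\end{equation}

\paragraph{Mapping $z$ to $v$.}
Take $\min\{a,|\K|\}$ members of $\K$, and let $D'$ be their union. Map their roots (the neighbours of $z$) to distinct vertices of $M\setminus B$. By Lemma~\ref{outside}, we can greedily embed the rest of $D'$ so that vertices at odd distance from $z$ go outside $B$, and vertices at even distance go outside $A$. Then embed all other components of $C-z$ inside.

We claim that every outcome $f$ satisfies
\begin{equation}\label{escape}
P\cap D'\subseteq C\setminus S_f.
\end{equation}
By Lemma~\ref{hall}(a), there is a vertex $p'\in R\cap S_f$, and it was embedded inside. Let $p\in P\cap D'$. The distances of $p$ and $p'$ from $z$ have the same parity. So either $f(p')\in A_0$ and $f(p)\notin A$, or $f(p')\in B_0$ and $f(p)\notin B$. In both cases $|N(f(p'))\setminus N(f(p))|\ge0.9m-0.5m>k$. Thus $p\notin S_f$ by Lemma~\ref{hall}(b), which proves~\eqref{escape}.

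Since $S_f$ meets $P\cap D$ by Lemma~\ref{hall}(a), it follows that $D'\ne D$. So $a<|\K|$, and $D'$ consists of exactly $a$ components. Now~\eqref{first} gives $A_0=B_0$. The vertices of $R$ are therefore mapped at random into $A_0$, and Lemma~\ref{random} with $P'=R$ gives an outcome $f$ with $|Y\setminus W_f|\le h/2$.

The $a$ roots occupy all of $M\setminus B$, so $|W_f|\ge m-h/2$. By~\eqref{escape} and~\eqref{family}, $\ell(C\setminus S_f)\ge a$. Hence, by~\eqref{first},
\[
|W_f|+\ell(C\setminus S_f)\ge m-h/2+a>m.
\]
This contradicts~\eqref{count}, and Theorem~\ref{main} is proved.\hfill$\square$

\end{document}
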